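\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\nabla\times}
\renewcommand{\div}{\nabla\cdot}
\newcommand{\Hc}{H(\mathrm{curl},\Omega)}
\DeclareMathOperator{\sgn}{sgn}

\title{Magneto-Acousto-Electric Tomography with a Single Coil: \\ A Short Proof of H\"older Stability up to the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In magneto-acousto-electric tomography (MAET) with a receiving coil, the last reconstruction step is to find a conductivity from one internal current density, which may have zeros. Qiu and Zheng proved that this step is H\"older stable on compact subsets of the object. We give a shorter proof that needs no lower bound on the current, either pointwise or in the mean. The product rule for the curl converts a stability estimate weighted by the current into one weighted by the magnetic field of the coil, which is harmonic and does not depend on the conductivity. The hypotheses and the H\"older exponent are unchanged, and the estimate now holds up to the boundary.
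\end{abstract}

\section{Introduction}

The electrical conductivity of tissue carries diagnostic information, but boundary voltages and currents determine it with poor resolution. Coupled-physics methods improve on this by using a second physical process to produce data inside the object; see \cite{Widlak2012,Alberti2018}. In magneto-acousto-electric tomography (MAET), ultrasound moves the tissue through a static magnetic field and so drives a current. The signal can be picked up by electrodes \cite{Wen1998,Kunyansky2012} or, without contact, by a coil \cite{Guo2015,Zengin2016}.

For coil measurements, Qiu and Zheng \cite{QZ} reduce the inversion to an acoustic source problem followed by the recovery of the conductivity from a single internal current density $J_L$. Their main result \cite[Theorem 4.7]{QZ} is an interior H\"older stability estimate for the second problem. It assumes nothing about the zeros of $J_L$ or the boundary values of the conductivity.

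Their proof follows a scheme also used for other problems with internal data \cite{ChoulliTriki2019,Bonnetier2022}. One estimates the error with the weight $|J_L|^2$, bounds the integral of this weight over small balls from below, and interpolates. The lower bound \cite[Proposition 4.5]{QZ} is the most technical step, since $J_L$ has limited regularity and varies with the conductivity. It is obtained by constructing test functions with prescribed moments through a Gram matrix, rescaling them, and pairing them with a Taylor expansion of the magnetic field $G_L$ of the coil.

In this paper we remove that step. The electric field $E=J_L/\sigma$ has curl $G_L$ for every conductivity $\sigma$, so every Lipschitz function $h$ satisfies
\begin{equation}\label{eq:idea}
    hG_L=\curl(hE)-\nabla h\times E.
\end{equation}
Take $h$ to be the absolute relative error in the conductivity. The first term on the right is then controlled by the data. The square of the second, multiplied by $h$, is controlled by the current-weighted estimate. One pointwise inequality therefore bounds $\int h^3|G_L|^2$. The weight is now the square of a fixed harmonic field, and the usual derivative estimate for harmonic functions finishes the proof, at boundary points as well as interior ones. A related use of the known curl of an electric field, as the zeroth-order coefficient of a transport equation, appears in the work of Qiu and Santosa \cite{QiuSantosa2015} on magnetoacoustic tomography with magnetic induction.

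Two ideas are retained from \cite{QZ}, and both are proved here in full. The first is the sign multiplier that gives the current-weighted estimate; for equations in divergence form, multipliers of this kind go back at least to Alessandrini \cite{Alessandrini1986}. The second is the use of Amp\`ere's law to show that $G_L$ vanishes only to finite order. Apart from basic facts on Sobolev and harmonic functions, the only result we quote is the classical Friedrichs inequality. It is dual to the vector potential theorem quoted in \cite{QZ}, so the background needed is no deeper.

Section~\ref{sec:model} recalls the model and the standard tools. Section~\ref{sec:stab} contains the proof, ending with Theorem~\ref{thm:main}, and an example showing that the topological hypothesis cannot be dropped. Section~\ref{sec:con} closes with brief comments.

\section{Mathematical model}\label{sec:model}

The object occupies a domain $\Omega$ and the coil is a curve $L$. We work under the hypotheses of \cite[Theorem 4.7]{QZ}.

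\begin{assumption}\label{as}
The domain $\Omega\subset\R^3$ is bounded and simply connected, and $\partial\Omega$ is connected and Lipschitz. The coil $L\subset\R^3\setminus\overline\Omega$ is an oriented simple closed curve of class $C^1$.
\end{assumption}

With $\mu>0$ the constant permeability, the coil determines the fields
\begin{equation}\label{eq:coil}
    C_L(x)=-\frac{\mu}{4\pi}\oint_L\frac{d\ell_y}{|x-y|},\qquad G_L=\curl C_L,
\end{equation}
whose components are harmonic in $\R^3\setminus L$. In \cite{QZ}, $C_L$ is introduced as an integral over a surface $D$ spanning $L$. Stokes' formula $\int_D n\times\nabla f\,dS=\oint_L f\,d\ell$ turns that definition into \eqref{eq:coil}.

Given a conductivity $\sigma$, let $w_L$ solve the adjoint problem
\begin{equation}\label{eq:w}
    \begin{cases}
        \div(\sigma\nabla w_L)=\div(\sigma C_L) & \text{in } \Omega,\\
        \sigma\partial_\nu w_L=\sigma C_L\cdot\nu & \text{on } \partial\Omega,
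    \end{cases}
\end{equation}
where $\nu$ is the outer unit normal, and put
\begin{equation*}
    E=C_L-\nabla w_L,\qquad \mathcal F_L(\sigma)=J_L=\sigma E.
\end{equation*}
The acoustic step of MAET yields $J_L$ from the electromotive force recorded in the coil \cite[Section 3]{QZ}. Our subject is the recovery of $\sigma$ from $J_L$.

\subsection{Notations}

For $0<\lambda<1<\Lambda$, the admissible conductivities form the set
\begin{equation*}
    \Sigma(\lambda,\Lambda)=\{\sigma\in W^{1,\infty}(\Omega):\ \lambda\le\sigma\le\lambda^{-1},\ \|\sigma\|_{W^{1,\infty}(\Omega)}\le\Lambda\}.
\end{equation*}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The space $\Hc$ consists of the vector fields $F$ for which $\|F\|_{\Hc}=\|F\|+\|\curl F\|$ is finite. Unless stated otherwise, $C$ is a positive constant that depends only on $\lambda,\Lambda,\Omega,L$ and may change from line to line.

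\subsection{Preliminaries}

For $\sigma\in\Sigma(\lambda,\Lambda)$, the weak form of \eqref{eq:w} is
\begin{equation}\label{eq:weak}
    \int_\Omega J_L\cdot\nabla\phi\,dx=0,\qquad\forall\,\phi\in H^1(\Omega).
\end{equation}
The Lax--Milgram theorem gives a solution $w_L\in H^1(\Omega)$ with a unique gradient, and the choice $\phi=w_L$ gives $\|E\|\le\lambda^{-2}\|C_L\|$. Since $\curl E=G_L$, the product rule reads
\begin{equation}\label{eq:product}
    \curl(fE)=fG_L+\nabla f\times E,\qquad\forall\,f\in W^{1,\infty}(\Omega).
\end{equation}
Taking $f=\sigma$, we obtain
\begin{equation}\label{eq:apriori}
    \|E\|+\|J_L\|_{\Hc}\le C.
\end{equation}

The topology of $\Omega$ enters through the Friedrichs inequality; see \cite[Chapter I, Lemma 3.6]{GiraultRaviart1986} or \cite[Corollary 3.16]{Amrouche1998}.

\begin{lemma}[Friedrichs]\label{lem:F}
Let $\Omega$ be as in Assumption~\ref{as}. If $F\in\Hc$ is orthogonal in $L^2(\Omega)$ to $\nabla H^1(\Omega)$, that is, $\div F=0$ in $\Omega$ and $F\cdot\nu=0$ on $\partial\Omega$, then $\|F\|\le C(\Omega)\|\curl F\|$.
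\end{lemma}

For an arbitrary $F\in\Hc$, let $\nabla\phi$ be its orthogonal projection onto the closed subspace $\nabla H^1(\Omega)$. Applying the lemma to $F-\nabla\phi$ and using \eqref{eq:weak} and \eqref{eq:apriori}, we get
\begin{equation}\label{eq:pair}
    \int_\Omega J_L\cdot F\,dx=\int_\Omega J_L\cdot(F-\nabla\phi)\,dx\le C\|\curl F\|.
\end{equation}

Finally, a function $u$ that is harmonic in a ball $B(y,r)\subset\R^3$ satisfies
\begin{equation}\label{eq:Cauchy}
    |\partial^\beta u(y)|^2\le C(\beta)\,r^{-2|\beta|-3}\int_{B(y,r)}|u|^2\,dx
\end{equation}
for every multi-index $\beta$. This is the derivative estimate \cite[Section 2.2, Theorem 7]{Evans2010} followed by the Cauchy--Schwarz inequality.

\section{Stability of recovering the conductivity}\label{sec:stab}

We begin with an estimate whose weight depends on the coil alone.

\begin{proposition}\label{prop:weighted}
Under Assumption~\ref{as}, let $\sigma_i\in\Sigma(\lambda,\Lambda)$ and $J_i=\mathcal F_L(\sigma_i)$ for $i=1,2$. Then
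\begin{equation}\label{eq:weighted}
    \int_\Omega|\sigma_1-\sigma_2|^3\,|G_L|^2\,dx\le C\|J_1-J_2\|_{\Hc}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\varepsilon=\|J_1-J_2\|_{\Hc}$, $E_i=J_i/\sigma_i$, $k=1-\sigma_1/\sigma_2$ and $h=|k|$. Then $\nabla h=\sgn(k)\nabla k$ almost everywhere and $\|h\|_{W^{1,\infty}(\Omega)}\le C$. Moreover,
\begin{equation*}
    kE_1=(E_1-E_2)+\frac{J_2-J_1}{\sigma_2},
\end{equation*}
where $E_1-E_2$ is a gradient. Using \eqref{eq:product} with $f=h$ and with $f=k$, we find
\begin{equation}\label{eq:R}
    R\coloneqq\curl(hE_1)=hG_L+\nabla h\times E_1=\sgn(k)\,\curl\frac{J_2-J_1}{\sigma_2}.
\end{equation}
Hence $\|R\|\le C\varepsilon$, and \eqref{eq:pair} with $F=hE_1$ gives
\begin{equation}\label{eq:energy}
    \lambda\int_\Omega h|E_1|^2\,dx\le\int_\Omega J_1\cdot hE_1\,dx\le C\varepsilon.
\end{equation}
By \eqref{eq:R} again, almost everywhere in $\Omega$,
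\begin{equation}\label{eq:pointwise}
    h^3|G_L|^2=h\,|R-\nabla h\times E_1|^2\le C\big(|R|^2+h|E_1|^2\big).
\end{equation}
The integral of the right-hand side is at most $C(\varepsilon^2+\varepsilon)$. Since $\varepsilon\le C$ by \eqref{eq:apriori} and $|\sigma_1-\sigma_2|\le h/\lambda$, this proves \eqref{eq:weighted}.
\end{proof}

\begin{remark}
Up to bounded factors, \eqref{eq:energy} is the weighted estimate of \cite[Proposition 4.1]{QZ}, obtained there from the same sign multiplier and a vector potential of $J_1$. The new step is \eqref{eq:pointwise}. After it, neither the current nor the equation \eqref{eq:w} is used again.
\end{remark}

\subsection{H\"older stability up to the boundary}

For a compact set $K\subset\overline\Omega$, let $M(K)$ be the highest order to which $G_L$ vanishes on $K$. In other words, $M(K)$ is the least integer $M\ge0$ such that
\begin{equation*}
    g_M\coloneqq\sum_{|\beta|\le M}|\partial^\beta G_L|^2>0\quad\text{on } K.
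\end{equation*}
The argument for its existence is the one in \cite[Section 4.1]{QZ}.

\begin{lemma}\label{lem:order}
Under Assumption~\ref{as}, $M(K)$ is finite for every compact $K\subset\overline\Omega$.
\end{lemma}

\begin{proof}
Let $\tau$ be the nonzero vector measure $\Phi\mapsto\oint_L\Phi\cdot d\ell$, and let $\Gamma(x)=1/(4\pi|x|)$, so that $C_L=-\mu\Gamma*\tau$. The curve is closed, so $\div\tau=0$, and we obtain Amp\`ere's law
\begin{equation*}
    \curl(\curl C_L)=-\Delta C_L=-\mu\tau\ne0
\end{equation*}
in the sense of distributions on $\R^3$. As $\nabla\Gamma$ is locally integrable, the distribution $\curl C_L$ is a locally integrable function, equal to $G_L$ off the null set $L$. Thus $G_L$ is not identically zero in the connected open set $\R^3\setminus L$. Being analytic there, it has no zero of infinite order. The increasing open sets $\{g_M>0\}$ therefore cover $K$, and by compactness one of them contains $K$.
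\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as}, let $K\subset\overline\Omega$ be compact and set $\alpha=1/(2M(K)+6)$. There is a constant $C$, depending only on $\lambda,\Lambda,\Omega,K,L$, such that
\begin{equation}\label{eq:Holder}
    \max_K|\sigma_1-\sigma_2|\le C\|\mathcal F_L(\sigma_1)-\mathcal F_L(\sigma_2)\|_{\Hc}^{\alpha}
\end{equation}
for all $\sigma_1,\sigma_2\in\Sigma(\lambda,\Lambda)$. In particular, one may take $K=\overline\Omega$.
\end{theorem}

\begin{proof}
In this proof constants may also depend on $K$. Because $\Omega$ is a bounded Lipschitz domain, $\sigma_1-\sigma_2$ is Lipschitz on $\overline\Omega$ with a constant $N=C(\Lambda,\Omega)$. By the cone property, there is $\kappa=\kappa(\Omega)\in(0,1)$ such that $\Omega\cap B(x,\rho)$ contains a ball of radius $\kappa\rho$ whenever $x\in\overline\Omega$ and $0<\rho\le1$. Let $M=M(K)$, and choose $c>0$ and $\rho_0\in(0,1]$ so that $g_M\ge c$ within distance $\rho_0$ of $K$.

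Let $x_0\in K$ with $m\coloneqq|\sigma_1(x_0)-\sigma_2(x_0)|>0$, and put $\rho=m\min\{\lambda\rho_0,1/(2N)\}$. Then $\rho\le\rho_0$, since $m\le1/\lambda$. Take a ball $B=B(y,\kappa\rho)\subset\Omega\cap B(x_0,\rho)$. On $B$ we have $|\sigma_1-\sigma_2|\ge m/2$, so \eqref{eq:Cauchy} gives
\begin{equation*}
    c\le g_M(y)\le Cm^{-2M-3}\int_B|G_L|^2\,dx\le Cm^{-2M-6}\int_B|\sigma_1-\sigma_2|^3|G_L|^2\,dx.
\end{equation*}
By Proposition~\ref{prop:weighted}, $m^{2M+6}\le C\|\mathcal F_L(\sigma_1)-\mathcal F_L(\sigma_2)\|_{\Hc}$, which is \eqref{eq:Holder}.
\end{proof}

\begin{remark}
For $K\subset\Omega$ this is \cite[Theorem 4.7]{QZ}. The exponent also agrees: the proof there gives $\alpha=1/(1+\theta)$ with $\theta=2M(K)+5$. If $G_L$ has no zero in $\overline\Omega$, then \eqref{eq:Holder} holds on the whole object with $\alpha=1/6$.
\end{remark}

\subsection{The role of simple connectedness}

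Simple connectedness was used only in Lemma~\ref{lem:F}. The next example, which is not part of the proof, shows that some such global input is unavoidable. It exploits a fact familiar from current density imaging \cite{Lee2004}: a single current may fail to detect changes of the conductivity along its own streamlines.

\begin{example}
In cylindrical coordinates $(s,\vartheta,z)$, let $L$ be the circle $\{s=1,\ z=0\}$, oriented by increasing $\vartheta$, and let $\Omega$ be the solid torus $\{(s-1)^2+(z-2)^2<1/4\}$. Then $C_L=a(s,z)e_\vartheta$, where
\begin{equation*}
    a(s,z)=-\frac{\mu}{4\pi}\int_0^{2\pi}\frac{\cos t\,dt}{(1+s^2+z^2-2s\cos t)^{1/2}}.
\end{equation*}
Pairing $t$ with $t+\pi$ shows that $a<0$ on $\overline\Omega$. For small real $\eta$, put
\begin{equation*}
    w_\eta=\eta\sin\vartheta,\qquad
    \sigma_\eta=\Big(1-\frac{\eta\cos\vartheta}{s\,a(s,z)}\Big)^{-1}\in\Sigma(\lambda,\Lambda).
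\end{equation*}
Then $\sigma_\eta(C_L-\nabla w_\eta)=C_L$. This field is divergence-free and tangent to $\partial\Omega$, so it satisfies \eqref{eq:weak}. Hence the distinct conductivities $\sigma_\eta$ all produce the same current $\mathcal F_L(\sigma_\eta)=C_L$.
\end{example}

\section{Concluding remarks}\label{sec:con}

H\"older stability for MAET with a single coil follows from the identity \eqref{eq:R}, used once in integrated form and once pointwise, together with the finite vanishing order of the coil field. Harmonicity plays no part in Proposition~\ref{prop:weighted}, whose proof works for any source field $C_L\in\Hc$.

We have not revisited the Lipschitz estimates of \cite{QZ}, which are separate results under smallness conditions, and we do not claim that the exponent in \eqref{eq:Holder} is optimal. Since the weight in \eqref{eq:weighted} can be computed before any measurement is taken, it may be useful for comparing coil positions.

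\end{document}
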